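\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\FQ}{\F_Q}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
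\newcommand{\cL}{\mathcal{L}}
\newcommand{\Klsh}{\mathcal{K}l}
\newcommand{\Pqa}{\mathbf{P}_q(a)}
\newcommand{\tors}{\mathrm{tor}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{Elliptic curves over $\Fq(t)$ with small Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Fq$ have characteristic $2$, $3$ or $5$. We show that an explicit sequence $(E_a)_{a\geq1}$ of non-isotrivial elliptic curves over $\Fq(t)$ has finite Tate--Shafarevich groups of order $H(E_a)^{o(1)}$ and regulators of size $H(E_a)^{1+o(1)}$, where $H$ is the exponential height. In characteristic $p\geq7$ we obtain the power saving $|\Sh(E_a)|\leq H(E_a)^{1-1/(p-1)+o(1)}$ for even $a$. To our knowledge, no power saving was known for any infinite family of elliptic curves over a fixed global field. We determine the prime-to-$p$ part of $\Sh(E_a)$ in terms of the integral Kloosterman sheaf, and we bound its order by counting the points at which Frobenius is congruent to a scalar.
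\end{abstract}

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$ and put $K:=\Fq(t)$. Two invariants measure the difficulty of finding the rational points of an elliptic curve $E/K$. One is the Tate--Shafarevich group $\Sh(E)$, which obstructs descent. The other is the N\'eron--Tate regulator $\Reg(E)$, which records the size of a basis of $E(K)$. Both are naturally compared with the exponential height $H(E):=q^{\frac1{12}\deg\Delta_{\min}(E)}$. The Birch and Swinnerton-Dyer (BSD) formula involves only their product, and it leads to the following bounds (see also \cite{GS95,Raj97}).

\begin{theorem}[Hindry--Pacheco \cite{HP16}]\label{thm:HP}
Let $\eps>0$. Every non-isotrivial elliptic curve $E/K$ with finite Tate--Shafarevich group satisfies
\[
H(E)^{-\eps}\ll_{q,\eps}|\Sh(E)|\,\Reg(E)\ll_{q,\eps}H(E)^{1+\eps}.
\]
\end{theorem}

It is known that $\Sh$ can account for the whole of the upper bound. Sequences of rank $0$ with $|\Sh|=H^{1+o(1)}$ were given by Griffon and de Wit \cite{GdW} and by Griffon and Ulmer \cite{GU20} for elliptic curves, by Arpin, Griffon, Taylor and Triantafillou \cite{AGTT} for superelliptic Jacobians, and by Azon \cite{Azon} for non-isotrivial abelian surfaces. For several other families one has the Brauer--Siegel estimate $|\Sh|\Reg=H^{1+o(1)}$ proposed by Hindry \cite{Hin07}; see \cite{HP16,Gri19,Ulm19}. Such an estimate does not say which factor is large.

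Much less is known in the opposite direction. Hindry and Pacheco conjecture that $|\Sh|\Reg$ is as small as $H^{o(1)}$ along some sequences. Yet we know of no earlier infinite family of elliptic curves, over any fixed global field, for which $|\Sh|\leq H^{1-\delta}$ has been proved with some $\delta>0$. Over $\Q$, the recent small central values of Dong and Li \cite{DL26}, obtained under GRH, give a saving of size $H^{o(1)}$.

In this article we reach the lower extreme for $\Sh$. For $a\geq1$, consider the elliptic curve
\begin{equation}\label{eq:Ea}
E_a:\quad y^2+\wp_a(t)\,xy=x(x-1)^2,\qquad\text{where }\wp_a(t):=t^{q^a}-t.
\end{equation}
These curves are non-isotrivial and pairwise non-isogenous, their Tate--Shafarevich groups are finite, and $H(E_a)=q^{q^a}$.

\begin{theorem}[= \ref{thm:main}]\label{thm:intro-main}
Assume that $p\in\{2,3,5\}$. As $a\to\infty$,
\[
|\Sh(E_a)|=H(E_a)^{o(1)}\qquad\text{and}\qquad\Reg(E_a)=H(E_a)^{1+o(1)}.
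\]
More precisely, there are $c_1,c_2>0$, depending only on $q$, such that for all large $a$ prime to $p$,
\[
\frac{c_1}{\log\log H(E_a)}\leq\frac{\log|\Sh(E_a)|}{\log H(E_a)}\leq\frac{c_2}{\log\log H(E_a)}.
\]
\end{theorem}

In these characteristics, therefore, no positive power of the height bounds $|\Sh|$ from below. Moreover, the exponent $1$ in the upper bound of Theorem \ref{thm:HP} is optimal for the regulator alone. In the other characteristics we prove a weaker statement.

\begin{theorem}[= \ref{thm:saving}]\label{thm:intro-saving}
Assume that $p\geq7$. As $a\to\infty$ through even integers,
\[
|\Sh(E_a)|\leq H(E_a)^{1-\frac1{p-1}+o(1)}\qquad\text{and}\qquad\Reg(E_a)\geq H(E_a)^{\frac1{p-1}+o(1)}.
\]
\end{theorem}

The curves $E_a$ are not new. For odd $p$ they belong to an Artin--Schreier family constructed by Pries and Ulmer \cite{PU16}, who proved BSD for them. Griffon \cite{Gri19} computed their $L$-function and proved that $|\Sh(E_a)|\Reg(E_a)=H(E_a)^{1+o(1)}$. We include short proofs of these results, valid also for $p=2$. What we add is the separation of the two factors.

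Let $\Pqa$ be the set of places $v\neq0,\infty$ of $K$ whose degree $d_v$ divides $a$. Each $v\in\Pqa$ has an associated Kloosterman sum $\Kl(v)$. Up to factors of size $H(E_a)^{o(1)}$, the BSD formula reads
\[
|\Sh(E_a)|\,\Reg(E_a)\approx\prod_{v\in\Pqa}\big(4q^{d_v}-\Kl(v)^2\big).
\]
Up to sign, the factor at $v$ is the discriminant of the Frobenius $\Phi_v$ acting on the Kloosterman sheaf. Let $f(v)$ be the largest integer prime to $p$ modulo which $\Phi_v$ is a scalar (see Definition \ref{def:index}). We show that $\Sh$ receives only the square factor $f(v)^2$ of this discriminant.

\begin{theorem}[= \ref{thm:structure} + \ref{prop:ppart}]
For all $p$ and $a$, the prime-to-$p$ part of $\Sh(E_a)$ is isomorphic to
\[
\bigoplus_{v\in\Pqa}\big(\Z/f(v)\Z\big)^2.
\]
The $p$-primary part has order $H(E_a)^{o(1)}$, and it is trivial if $p\nmid2a$.
\end{theorem}

The model for this statement is Milne's description of $\Sh$ for constant abelian varieties \cite{Mil68}. For an elliptic curve over a finite field, viewed over its own function field, Cojocaru and Duke \cite{CD04} relate $|\Sh|$ to the index of the Frobenius order and study it by Chebotarev's theorem as the finite field varies. We use the same mechanism. The Artin--Schreier construction gathers about $q^a/a$ such indices into a single elliptic curve over a \emph{fixed} field, so that an average over $v$ becomes a statement about one group $\Sh$.

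It remains to show that $f(v)$ is usually small. The points where Frobenius is scalar modulo $\ell^k$ are those that split in a certain cover of $\Gm$, and Weil's bound counts them with an error $O(q^{a/2})$ that is independent of $\ell^k$. When $p\leq5$, only prime powers $\ell^k\ll q^{a/2}$ can occur, and the errors can be summed.

\begin{theorem}[= \ref{thm:index}]
If $p\in\{2,3,5\}$, then $\sum_{v\in\Pqa}\log f(v)\ll_q q^a/a$.
\end{theorem}

Two questions are left open. We do not prove Theorem \ref{thm:intro-main} for $p\geq7$; Remark \ref{rmk:largep} explains what is missing. Nor do we prove the conjecture of Hindry and Pacheco, which concerns the product $|\Sh|\Reg$: for our curves this product is $H^{1+o(1)}$.

\section{The arithmetic of the elliptic curves $E_a$}

Throughout, $p$ is any prime, $a\geq1$ and $Q:=q^a$. Implied constants depend at most on $q$. We write $\wp$ for $\wp_a(t)$, and $\cE\to\PP$ for the minimal regular model of $E_a$.

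We identify $\Pqa$ with the set of orbits of $\alpha\mapsto\alpha^q$ on $\FQ^\times$, and we call $v\in\Pqa$ \emph{maximal} if $d_v=a$. At most $2\sqrt Q$ elements of $\FQ^\times$ fail to generate $\FQ$ over $\Fq$. Hence
\begin{equation}\label{eq:places}
\sum_{v\in\Pqa}d_v=Q-1,\qquad\sum_{v\text{ non-maximal}}d_v\leq2\sqrt Q,\qquad|\Pqa|=\frac Qa+O\big(\sqrt Q\big).
\end{equation}

\subsection{Constructing the curves $E_a$}

Set $x=x_1x_2$ and $y=x_1(1-x_1x_2)$. For any $\tau$, expanding gives
\begin{equation}\label{eq:identity}
y^2+\tau xy-x(x-1)^2=x_1^2x_2(1-x_1x_2)\Big(\tau-\Big(x_1+\frac1{x_1}\Big)+\Big(x_2+\frac1{x_2}\Big)\Big).
\end{equation}
The substitution is inverted by $x_1=y/(1-x)$ and $x_2=x/x_1$. Let $C/\Fq$ be the smooth projective curve with affine equation
\[
C:\quad u^Q-u=z+\frac1z.
\]
The additive group $V:=\FQ$ acts on $C_{\Fbar}$ by translating $u$, and this action is normalised by $\Gamma:=\Gal(\Fbar/\Fq)$. The quotient is the $z$-line. The cover is \'etale over $\Gm$ and totally ramified at $z=0,\infty$.

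\begin{proposition}\label{prop:DPC}
The formula
\[
\big((u_1,z_1),(u_2,z_2)\big)\longmapsto(x,y,t)=\big(z_1z_2,\ z_1(1-z_1z_2),\ u_1-u_2\big)
\]
defines a dominant rational map $\vartheta:C\times C\dashrightarrow\cE$ over $\Fq$. It identifies $\Fbar(\cE)$ with the subfield of $\Fbar(C\times C)$ fixed by the diagonal action of $V$.
\end{proposition}

\begin{proof}
The polynomial $\wp_a$ is additive, so $\vartheta$ is well defined by \eqref{eq:identity}. It is dominant because $z_1$ and $z_2$ are algebraically independent, and it identifies $\Fbar(\cE)$ with $\Fbar(z_1,z_2,t)$. This field is fixed by $V$. Over it, $\Fbar(C\times C)$ is generated by $u_2$, which has degree at most $Q=|V|$. As $V$ acts faithfully, the claim follows.
\end{proof}

\subsection{Arithmetic invariants of $E_a$}

Let $c(E_a)$ be the product of the local Tamagawa numbers. We normalise the N\'eron--Tate pairing to take rational values, as in \cite{Shi90}.

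\begin{proposition}\label{prop:invariants}
The curve $E_a$ is non-isotrivial and has the following properties.
\begin{enumerate}[(i)]
\item The equation \eqref{eq:Ea} is minimal at all finite places, the reduction at $\infty$ is split multiplicative, and $H(E_a)=q^Q$.
\item $\log c(E_a)\ll Q/a$.
\item $|E_a(K)_\tors|\ll1$, and this order is prime to $p$ if $p$ is odd.
\item $c(E_a)\Reg(E_a)$ is an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $c_4=\wp^4-16\wp^2+16$ and $\Delta=\wp^2(\wp^2-16)$. Since $\wp-b$ is separable for every constant $b$, the valuation of $\Delta$ at a finite place is at most $4$. So the equation is minimal there. For odd $p$ the reduction has type $\mathrm I_2$ at the places dividing $\wp$, and type $\mathrm I_1$ at those dividing $\wp^2-16$. For $p=2$ the finite bad places are those dividing $\wp$, and the reduction there is additive.

Put $s=1/\wp$, which has valuation $Q$ at $\infty$. After scaling, the equation becomes $y^2+xy=x(x-s^2)^2$, with discriminant $s^8(1-16s^2)$. The reduction at $\infty$ is thus split of type $\mathrm I_{8Q}$. Therefore $E_a$ is non-isotrivial and $\deg\Delta_{\min}=12Q$. We also get $c(E_a)\leq8Q\cdot4^{|\Pqa|+1}$. This proves (i) and (ii).

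The torsion of non-isotrivial elliptic curves over $K$ is uniformly bounded, and a point of order $p$ forces the $j$-invariant to be a $p$-th power \cite[Lecture 1, \S7]{Ulm11}. For odd $p$ the $j$-invariant of $E_a$ has a simple pole. This gives (iii).

Let $\Lambda=E_a(K)/E_a(K)_\tors$, and let $\Lambda^0\subset\Lambda$ be the image of the points that meet the identity component of every fibre. The index $[\Lambda:\Lambda^0]$ divides $c(E_a)$, and the pairing is integral on $\Lambda^0\times\Lambda$ \cite[\S8]{Shi90}. The determinant of this integral pairing is $\pm[\Lambda:\Lambda^0]\Reg(E_a)$, whence (iv).
\end{proof}

\section{Character sums and the geometry of $\cE$}

\subsection{Background on Kloosterman sums and sheaves}

Fix a non-trivial character $\psi:\F_p\to\Z[\zeta_p]^\times$. For a finite extension $\F/\Fq$, put $\psi_\F:=\psi\circ\mathrm{Tr}_{\F/\F_p}$. For $\alpha\in\F^\times$, define
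\[
\Kl_\F(\alpha):=-\sum_{z\in\F^\times}\psi_\F\big(\alpha(z+z^{-1})\big)=-\sum_{z\in\F^\times}\psi_\F\big(z+\alpha^2z^{-1}\big),\qquad\delta_\F(\alpha):=4|\F|-\Kl_\F(\alpha)^2.
\]
These are integers of the field $F:=\Q(\zeta_p+\zeta_p^{-1})$. We write $n:=[F:\Q]$, so that $n=1$ for $p\leq3$ and $n=(p-1)/2$ otherwise.

For each prime $\ell\neq p$, we fix a prime of $\Z[\zeta_p]$ above $\ell$ and denote the completion by $R_\ell$. This ring is unramified over $\Z_\ell$, so $\ell$ is a uniformiser. Let $\cL_\psi$ be the Artin--Schreier sheaf with coefficients in $R_\ell$. Let $\Klsh$ be the Kloosterman sheaf on $\Gm/\Fq$, whose stalk at $b$ is $\HH^1_c(\mathbb G_{m,\Fbar},\cL_\psi(z+b/z))$. We use the following results of Deligne and Katz \cite[Theorems 4.1.1 and 7.4.3, \S\S13.5--13.6]{Kat88}.

\begin{enumerate}[({Kl}\,1)]
\item $\Klsh$ is a lisse sheaf of free $R_\ell$-modules of rank $2$.
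\item It is tame with unipotent monodromy at $0$, and both of its breaks at $\infty$ equal $1/2$.
\item The geometric Frobenius at $b\in\F^\times$ has trace $-\sum_{z\in\F^\times}\psi_\F(z+b/z)$ and determinant $|\F|$. Its eigenvalues have absolute value $|\F|^{1/2}$ in every complex embedding.
\item Fix a complex embedding and write the trace at $b\in\FQ^\times$ as $2\sqrt Q\cos\theta(b)$, with $\theta(b)\in[0,\pi]$. Put $U_j(\theta):=\sin((j+1)\theta)/\sin\theta$. For all $j\geq1$,
\[
\Big|\sum_{b\in\FQ^\times}U_j(\theta(b))\Big|\leq(j+1)\sqrt Q.
\]
\end{enumerate}

Let $\cK$ be the pullback of $\Klsh$ by $\alpha\mapsto\alpha^2$. It is tame at $0$, and its breaks at $\infty$ are at most $1$. Let $\Phi_{\F,\alpha}$ be the geometric Frobenius of $\cK$ at $\alpha\in\F^\times$. Its characteristic polynomial is $X^2-\Kl_\F(\alpha)X+|\F|$, which has discriminant $-\delta_\F(\alpha)$.

Modulo $1-\zeta_p$ we have $\Kl_\F(\alpha)\equiv1$, and so $\delta_\F(\alpha)\equiv-1$. Together with (Kl\,3), this shows that
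\begin{equation}\label{eq:delta}
\delta_\F(\alpha)\text{ is prime to }p,\text{ and all its conjugates lie in }(0,4|\F|].
\end{equation}

\subsection{Frobenius indices}

For $v\in\Pqa$, choose $\alpha\in v$ and let $\F=\Fq(\alpha)$. We write $\Kl(v)$, $\delta(v)$ and $\Phi_v$ for $\Kl_\F(\alpha)$, $\delta_\F(\alpha)$ and $\Phi_{\F,\alpha}$, and we write $\kappa_1(v),\kappa_2(v)$ for the eigenvalues of $\Phi_v$. Up to conjugacy, none of these depends on the choice of $\alpha$. If $\Phi_v=b+\ell^k\gamma$, with $b\in R_\ell$ and $\gamma$ an integral matrix, then taking discriminants shows that
\begin{equation}\label{eq:square}
\ell^{2k}\text{ divides }\delta(v)\text{ in }R_\ell.
\end{equation}
In that case $\ell^{2k}$ also divides the non-zero integer $\mathrm N_{F/\Q}(\delta(v))$, so the following definition makes sense.

\begin{definition}\label{def:index}
Let $k_\ell(v)$ be the largest $k\geq0$ such that $\Phi_v$ is a scalar modulo $\ell^k$. The \emph{Frobenius index} of $v$ is $f(v):=\prod_{\ell\neq p}\ell^{k_\ell(v)}$.
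\end{definition}

The individual indices may depend on the primes chosen to define the rings $R_\ell$, but our results hold for every choice. By \eqref{eq:delta} and \eqref{eq:square} we have $f(v)^2\leq(4q^{d_v})^n$. Hence
\begin{equation}\label{eq:trivial}
\log f(v)\ll d_v.
\end{equation}

\subsection{Cohomology of the auxiliary curve}

Fix $\ell\neq p$. For a variety $X$, we abbreviate $\HH^i(X_{\Fbar},\Z_\ell)$ to $\HH^i(X)$, and similarly with compact supports. Since $|V|$ is invertible in $\Z_\ell$, taking $V$-invariants is exact.

\begin{lemma}\label{lem:curve}
The decomposition of $\HH^1(C)\otimes R_\ell$ into eigenspaces for $V$ has the form $\bigoplus_{\alpha\in\FQ^\times}T_\alpha$. Frobenius permutes cyclically the $T_\alpha$ with $\alpha$ in a given orbit $v$. Its $d_v$-th power acts on $T_\alpha$ as $\Phi_v$ acts on the stalk $\cK_\alpha$.
\end{lemma}

\begin{proof}
Let $C^\circ\subset C$ be the preimage of $\Gm$. For $\alpha\in\FQ$, the function $\alpha(z+z^{-1})=(\alpha u)^Q-\alpha u$ has the form $w^p-w$ on $C^\circ$, with $w$ defined over $\Fq(\alpha)$. So over $\Fq(\alpha)$, the sheaf $\cL_\psi(\alpha(z+z^{-1}))$ is a direct summand of the direct image of $R_\ell$ under $C^\circ\to\Gm$. These $Q$ sheaves are geometrically distinct. They are therefore the $Q$ eigensheaves for $V$, and Frobenius permutes them as it permutes the $\alpha$.

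The two points of $C\setminus C^\circ$ are fixed by $V$. It follows that, for $\alpha\neq0$, the corresponding eigenspace of $\HH^1(C)\otimes R_\ell$ is
\[
\HH^1_c\big(\mathbb G_{m,\Fbar},\cL_\psi(\alpha(z+z^{-1}))\big).
\]
The substitution $z\mapsto z/\alpha$ identifies this with $\cK_\alpha$. Finally, $\HH^1(C)^V=\HH^1(\PP)=0$.
\end{proof}

\subsection{Geometry of the minimal regular model}

Since $\cE\to\PP$ has a section and a singular fibre, $\Pic(\cE_{\Fbar})$ is torsion-free \cite[\S\S3--4]{Shi90}. Thus $\HH^1(\cE_{\Fbar},\mu_\ell)=0$, and Poincar\'e duality gives
\begin{equation}\label{eq:H3}
\HH^3(\cE)=0.
\end{equation}
By a \emph{permutation module} we mean a free $\Z_\ell$-module with a finite basis that is permuted by $\Gamma$.

\begin{proposition}\label{prop:lattices}
There are permutation modules $\Pi_1,\Pi_2$ and an isomorphism of $\Z_\ell[\Gamma]$-modules
\[
\End_V\big(\HH^1(C)\big)\oplus\Pi_1\simeq\HH^2(\cE)(1)\oplus\Pi_2.
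\]
\end{proposition}

\begin{proof}
Blow up the indeterminacy locus of $\vartheta$, and repeat until the map becomes a morphism $g:W\to\cE$. At each stage the centre is stable under $V$ and $\Gamma$. So $W$ and $g$ are defined over $\Fq$, the group $V$ acts on $W_{\Fbar}$, and $g$ is $V$-invariant. We compute $N:=\HH^2(W)(1)^V$ in two ways.

By the blow-up and K\"unneth formulae, $\HH^2(W)(1)$ is the direct sum of $\HH^1(C)\otimes\HH^1(C)(1)$ and a free module. A basis of the latter consists of the two fibre classes and the total transforms of the exceptional curves. Both $V$ and $\Gamma$ permute this basis, so the $V$-invariants of the free module form a permutation module $\Pi_1$, with the orbit sums as a basis. Poincar\'e duality identifies $\HH^1(C)\otimes\HH^1(C)(1)$ equivariantly with $\End(\HH^1(C))$. Thus $N\simeq\End_V(\HH^1(C))\oplus\Pi_1$.

For the second computation, let $S\subset\cE$ be the finite set of points with infinite fibre, and put $Z:=g^{-1}(S)$. The morphism $W\setminus Z\to\cE\setminus S$ is finite and its target is normal. By Proposition \ref{prop:DPC}, it is geometrically the quotient by $V$. For $i\geq2$ we deduce that
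\[
\HH^i_c(W\setminus Z)^V=\HH^i_c(\cE\setminus S)=\HH^i(\cE).
\]
The localisation sequence for $Z\subset W$, together with \eqref{eq:H3}, now gives an exact sequence
\[
\HH^2(\cE)(1)\xrightarrow{\ g^*\ }N\longrightarrow\HH^2(Z)(1)^V\longrightarrow0.
\]
The module $\HH^2(Z)(1)$ is free on the one-dimensional geometric components of $Z$, so $\Pi_2:=\HH^2(Z)(1)^V$ is a permutation module. As $g_*g^*=Q$, the map $Q^{-1}g_*$ is a $\Gamma$-equivariant retraction of $g^*$. Hence $N\simeq\HH^2(\cE)(1)\oplus\Pi_2$.
\end{proof}

\section{The $L$-function and the Tate--Shafarevich group of $E_a$}

\subsection{The BSD formula and the $L$-function}

Tate's conjecture for divisors holds on $C\times C$. By Proposition \ref{prop:DPC} it holds on $\cE$, and this implies the full BSD conjecture for $E_a$. We refer to \cite{Tat66,KT03} and \cite[Lectures 2 and 3]{Ulm11}; the argument is that of \cite{PU16}. In particular $\Sh(E_a)$ is finite. If $\rho$ denotes the rank of $E_a(K)$, then
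\begin{equation}\label{eq:BSD}
\frac{L(E_a,T)}{(1-qT)^\rho}\bigg|_{T=q^{-1}}=\frac{|\Sh(E_a)|\,\Reg(E_a)\,c(E_a)\,q}{|E_a(K)_\tors|^2\,H(E_a)}.
\end{equation}
For odd $p$, the next formula is due to Griffon \cite{Gri19}.

\begin{proposition}\label{prop:L}
We have
\[
L(E_a,T)=\prod_{v\in\Pqa}\big(1-(qT)^{d_v}\big)\big(1-\kappa_1(v)^2T^{d_v}\big)\big(1-\kappa_2(v)^2T^{d_v}\big).
\]
\end{proposition}

\begin{proof}
Let $\F=\F_{q^m}$. For $t\in\PP(\F)$, let $A(t)$ be $q^m+1$ minus the number of $\F$-points on the fibre at $t$ of a minimal Weierstrass model. Then $\log L(E_a,T)=\sum_m\frac{T^m}m\sum_tA(t)$. Proposition \ref{prop:invariants} gives $A(\infty)=1$.

For $t\in\F$, put $\tau=\wp_a(t)$. Let $B(\tau)$ be the number of $(x_1,x_2)\in(\F^\times)^2$ with $x_1+x_1^{-1}-x_2-x_2^{-1}=\tau$. By \eqref{eq:identity}, the solutions with $x_1x_2\neq1$ correspond bijectively to the affine points of the cubic with $x\neq0,1$. If $\tau\neq0$, there are no further solutions and the projective cubic has $4$ further points. If $\tau=0$, there are $q^m-1$ further solutions and $3$ further points. Hence
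\[
A(t)=q^m-3-B(\tau)+q^m\,\mathbf 1_{\tau=0}.
\]
For $w\in\F$, the equation $\wp_a(t)=w$ has $\sum_{\alpha\in\F\cap\FQ}\psi_\F(\alpha w)$ solutions in $\F$. Since $\Kl_\F(-\alpha)=\Kl_\F(\alpha)$, it follows that
\[
\sum_{t\in\F}B(\wp_a(t))=(q^m-1)^2+\sum_{\alpha\in(\F\cap\FQ)^\times}\Kl_\F(\alpha)^2.
\]
Therefore
\[
\sum_{t\in\PP(\F)}A(t)=-\sum_{\alpha\in(\F\cap\FQ)^\times}\big(\Kl_\F(\alpha)^2-q^m\big)=-\sum_{\substack{v\in\Pqa\\ d_v\mid m}}d_v\big(q^m+\kappa_1(v)^{2m/d_v}+\kappa_2(v)^{2m/d_v}\big).
\]
Summing over $m$ and exponentiating gives the result.
\end{proof}

The degree of $L(E_a,T)$ is $3(Q-1)$, so the curves $E_a$ are pairwise non-isogenous. We also have
\[
\big(1-\kappa_1(v)^2q^{-d_v}\big)\big(1-\kappa_2(v)^2q^{-d_v}\big)=q^{-d_v}\delta(v)\neq0.
\]
Thus $\rho=|\Pqa|$. Using \eqref{eq:places} and $H(E_a)=q^Q$, we rewrite \eqref{eq:BSD} as
\begin{equation}\label{eq:product}
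\frac{|\Sh(E_a)|\,\Reg(E_a)\,c(E_a)}{|E_a(K)_\tors|^2}=D_a\prod_{v\in\Pqa}d_v,\qquad\text{where }D_a:=\prod_{v\in\Pqa}\delta(v).
\end{equation}
In particular $D_a$ is rational. By \eqref{eq:delta} it is a positive integer prime to $p$.

\subsection{Structure of the Tate--Shafarevich group}

\begin{theorem}\label{thm:structure}
For every prime $\ell\neq p$,
\[
\Sh(E_a)[\ell^\infty]\simeq\bigoplus_{v\in\Pqa}\big(\Z/\ell^{k_\ell(v)}\Z\big)^2.
\]
\end{theorem}

\begin{proof}
We have $\Sh(E_a)\simeq\Br(\cE)$ \cite[Theorem 3.1]{Tat66}, \cite[Lecture 3]{Ulm11}, and this group is finite. The Kummer sequence then identifies $\Br(\cE)[\ell^\infty]$ with the torsion subgroup of $\HH^3_{\text{\'et}}(\cE,\Z_\ell(1))$, the cohomology being taken over $\Fq$. By the Hochschild--Serre spectral sequence and \eqref{eq:H3}, the latter group is the module of coinvariants $\HH^2(\cE)(1)_\Gamma$. The coinvariants of a permutation module are torsion-free, so Proposition \ref{prop:lattices} yields
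\[
\Sh(E_a)[\ell^\infty]\simeq\Big(\End_V\big(\HH^1(C)\big)_\Gamma\Big)_\tors.
\]

We extend scalars to $R_\ell$. By Lemma \ref{lem:curve}, the module $\End_V(\HH^1(C))$ becomes $\bigoplus_\alpha\End(T_\alpha)$. Its coinvariants are the direct sum, over $v\in\Pqa$, of the cokernels of $X\mapsto\Phi_vX\Phi_v^{-1}-X$ on $\End(\cK_\alpha)$, with one $\alpha\in v$ for each $v$. This map has the same image as $\operatorname{ad}\Phi_v:Y\mapsto\Phi_vY-Y\Phi_v$.

Write $\Phi_v=b+\ell^k\gamma$, where $k=k_\ell(v)$ and $\gamma$ is not a scalar modulo $\ell$. Over any field, a non-scalar $2\times2$ matrix has a two-dimensional centraliser. So $\operatorname{ad}\gamma$ has rank $2$ over both the fraction field and the residue field of $R_\ell$, and its elementary divisors are $1,1,0,0$. The cokernel of $\operatorname{ad}\Phi_v=\ell^k\operatorname{ad}\gamma$ is therefore $R_\ell^2\oplus(R_\ell/\ell^k)^2$. This proves the theorem after tensoring with $R_\ell$. That suffices, because $R_\ell$ is unramified over $\Z_\ell$.
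\end{proof}

\begin{proposition}\label{prop:ppart}
We have $\log|\Sh(E_a)[p^\infty]|\ll1+\ord_p(a)\,Q/a$. If $p\nmid2a$, then $\Sh(E_a)[p^\infty]=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} and Proposition \ref{prop:invariants}(iv), the order of $\Sh(E_a)$ divides $|E_a(K)_\tors|^2D_a\prod_vd_v$. Now $D_a$ is prime to $p$ and each $d_v$ divides $a$. We conclude by Proposition \ref{prop:invariants}(iii) and \eqref{eq:places}.
\end{proof}

\section{Distribution of Frobenius classes}

\subsection{Monodromy modulo $\ell^k$}

Let $G(\ell^k)\subset\PGL_2(R_\ell/\ell^k)$ be the image of the geometric fundamental group of $\Gm$ acting on $\cK$. The integral monodromy of Kloosterman sheaves was studied by Gabber (see \cite[Chapter 12]{Kat88}). We need only a weak statement, but we need it for every $\ell$.

\begin{lemma}\label{lem:monodromy}
Let $\ell\neq p$ be a prime.
\begin{enumerate}[(i)]
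\item For all $k\geq1$, we have $|G(\ell^k)|\geq\ell^{2k}/4$.
\item If $\ell\geq5$ and $\ell\equiv\pm1\bmod p$, then $\cK/\ell$ can be realised on $\F_\ell^2$, with geometric monodromy group $\SL_2(\F_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The break decomposition is compatible with reduction modulo $\ell$ \cite[Chapter 1]{Kat88}, so both breaks of $\Klsh/\ell$ at $\infty$ equal $1/2$. A character has an integral Swan conductor. Hence $\Klsh/\ell$ is absolutely irreducible under the inertia group at $\infty$.

Let $\sigma$ be a topological generator of the local monodromy of $\Klsh$ at $0$; it is unipotent. Suppose that $\sigma\equiv1\bmod\ell$. Then $\Klsh/\ell$ extends to a lisse sheaf on $\mathbb A^1$ with $\HH^0_c=\HH^2_c=0$, whose Euler characteristic is therefore at most $0$. But the Grothendieck--Ogg--Shafarevich formula gives the value $2-1=1$. So $\sigma\not\equiv1\bmod\ell$, and the image of $\sigma-1$ is a direct summand $R_\ell e_1$ fixed by $\sigma$.

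By irreducibility, some element $h$ of the geometric monodromy group sends $e_1$ to a vector $e_2$ such that $(e_1,e_2)$ is a basis. In this basis
\[
\sigma=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\sigma':=h\sigma h^{-1}=\begin{pmatrix}1&0\\b'&1\end{pmatrix},\qquad\text{with }b,b'\in R_\ell^\times.
\]
The geometric monodromy group of $\cK$ has index at most $2$ in that of $\Klsh$. It therefore contains the matrices
\[
\sigma^{2i}\sigma'^{\,2j}=\begin{pmatrix}1+4ijbb'&2ib\\2jb'&1\end{pmatrix}\qquad(i,j\in\Z).
\]
The class of such a matrix in $\PGL_2(R_\ell/\ell^k)$ determines $2i$ and $2j$ modulo $\ell^k$. This proves (i).

In case (ii), $\ell$ splits completely in $F$. All Frobenius traces on $\cK/\ell$ then lie in $\F_\ell$, and so do all traces, by Chebotarev's theorem. The representation is absolutely irreducible, since its image contains $\sigma^2$ and $\sigma'^2$. As the Brauer group of $\F_\ell$ is trivial, it can be realised over $\F_\ell$. Its geometric image has determinant $1$ by (Kl\,3), and it contains two transvections with distinct fixed lines. These generate $\SL_2(\F_\ell)$.
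\end{proof}

\subsection{Scalar and non-semisimple Frobenius elements}

\begin{lemma}\label{lem:weil}
Let $\Omega$ be a finite set with a continuous action of $\pi_1(\mathbb G_{m,\FQ})$. Assume that the geometric fundamental group acts through its action on $\cK/\ell^k$. Let $\nu$ be the number of geometric orbits in $\Omega$ that are stable under the whole group. Then
\[
\sum_{\alpha\in\FQ^\times}\#\{\omega\in\Omega\text{ fixed by the Frobenius at }\alpha\}=\nu\,Q+O\big(|\Omega|\sqrt Q\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
The left-hand side is the number of $\FQ$-points on the finite \'etale cover of $\Gm$ defined by $\Omega$. These points lie on the $\nu$ geometric components that are defined over $\FQ$. Consider such a component, of degree $e$ and genus $g'$. It is tame at $0$, and its breaks at $\infty$ are at most $1$. By the conductor--discriminant formula, its different has degree at most $e$ over $0$ and at most $2e$ over $\infty$. The Riemann--Hurwitz formula gives $2g'-2\leq e$, and at most $2e$ points lie over $\{0,\infty\}$. By Weil's bound, the component has $Q+O(e\sqrt Q)$ rational points. We sum over the components.
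\end{proof}

Let $N_a(\ell^k)$ be the number of $\alpha\in\FQ^\times$ such that $\Phi_{\FQ,\alpha}$ is a scalar modulo $\ell^k$. Let $M_a(\ell)$ be the number of $\alpha\in\FQ^\times$ such that $\Phi_{\FQ,\alpha}$ modulo $\ell$ has a repeated eigenvalue but is not a scalar.

\begin{proposition}\label{prop:count}
The following estimates hold with absolute implied constants.
\begin{enumerate}[(i)]
\item For all $\ell\neq p$ and $k\geq1$, we have $N_a(\ell^k)\ll Q\,\ell^{-2k}+\sqrt Q$.
\item If $\ell\equiv1\bmod8p$, then $N_a(\ell)=Q/|\PSL_2(\F_\ell)|+O(\sqrt Q)$.
\item If $Q$ is a square, $\ell\geq5$ and $\ell\equiv\pm1\bmod p$, then $M_a(\ell)=2Q/\ell+O\big(Q/\ell^2+\ell\sqrt Q\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde G\supset G(\ell^k)$ be the image of $\pi_1(\mathbb G_{m,\FQ})$ in $\PGL_2(R_\ell/\ell^k)$. We apply Lemma \ref{lem:weil} to $\Omega=\widetilde G$, with the action by left translation. A Frobenius element fixes every point of $\Omega$ if it is a scalar, and no point otherwise. Moreover $\nu=1$ if $\widetilde G=G(\ell^k)$, and $\nu=0$ if not. Dividing by $|\widetilde G|$, we obtain
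\begin{equation}\label{eq:N}
N_a(\ell^k)=\nu\,\frac Q{|G(\ell^k)|}+O\big(\sqrt Q\big).
\end{equation}
Item (i) follows from Lemma \ref{lem:monodromy}(i). In case (ii), $p$ is a square modulo $\ell$ by quadratic reciprocity. All determinants are then squares, and $\widetilde G=G(\ell)=\PSL_2(\F_\ell)$.

For (iii), write $Q=r^2$. Take $\Omega=\F_\ell^2\setminus\{0\}$, and twist the action on $\cK/\ell$ by a character of $\Gal(\Fbar/\FQ)$ so that the Frobenius at $\alpha$ acts as $\pm r^{-1}\Phi_{\FQ,\alpha}$. For either sign we have $\nu=1$, by Lemma \ref{lem:monodromy}(ii). As $\det\Phi_{\FQ,\alpha}=r^2$, this matrix has a repeated eigenvalue modulo $\ell$ exactly when one of $\pm r$ is an eigenvalue. The number of corresponding eigenvectors is $\ell^2-1$ for a scalar, and $\ell-1$ otherwise. Adding the counts for the two signs gives
\[
(\ell-1)M_a(\ell)+(\ell^2-1)N_a(\ell)=2Q+O\big(\ell^2\sqrt Q\big).
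\]
By \eqref{eq:N} and Lemma \ref{lem:monodromy}(ii) we have $N_a(\ell)\ll Q/\ell^3+\sqrt Q$, and (iii) follows.
\end{proof}

\subsection{Small Kloosterman angles}

\begin{lemma}\label{lem:angles}
For every integer $m\geq1$, the number of $b\in\FQ^\times$ with $\sin\theta(b)\leq1/m$ is $O(Q/m^2+\sqrt Q)$.
\end{lemma}

\begin{proof}
We have $U_{m-1}^2=\sum_{j=0}^{m-1}U_{2j}$, so (Kl\,4) gives $\sum_bU_{m-1}(\theta(b))^2\leq Q+m^2\sqrt Q$. If $\sin\theta\leq1/m$, then $\theta$ lies within $\pi/(2m)$ of $0$ or $\pi$, and hence $|U_{m-1}(\theta)|\geq2m/\pi$. The bound follows.
\end{proof}

\section{Analytic estimates}

\subsection{The product of the discriminants}

For odd $p$, the following estimate is contained in \cite{Gri19}.

\begin{proposition}\label{prop:Da}
We have $\log D_a=\log H(E_a)+O(Q/a)$.
\end{proposition}

\begin{proof}
Write $\delta(v)=4q^{d_v}\sin^2\theta_v$ with $\theta_v\in(0,\pi)$. By \eqref{eq:places},
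\[
\log D_a=(Q-1)\log q+O(Q/a)-2\sum_{v\in\Pqa}\log\frac1{\sin\theta_v}.
\]
The terms of the last sum are non-negative. The norm of $\delta(v)$ is at least $1$, so \eqref{eq:delta} gives $\sin^2\theta_v\geq(4q^{d_v})^{-n}$. Each term is therefore $O(d_v)$, and the non-maximal places contribute $O(\sqrt Q)$.

If $v$ is maximal, then $\theta_v=\theta(\alpha^2)$ for each of the $a$ elements $\alpha\in v$. The map $\alpha\mapsto\alpha^2$ is at most two-to-one. We apply Lemma \ref{lem:angles} with $m=2^j$, for $0\leq j\leq J$. By the lower bound on $\sin\theta_v$, we may take $J\ll a$. The maximal places thus contribute
\[
\ll\frac1a\sum_{j=0}^J\big(4^{-j}Q+\sqrt Q\big)\ll\frac Qa.\qedhere
\]
\end{proof}

\subsection{The Frobenius indices in characteristic at most $5$}

\begin{lemma}\label{lem:range}
Assume that $p\leq5$. If $v$ is maximal and $\ell^k$ divides $f(v)$, then $\ell^k\leq8\sqrt Q$.
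\end{lemma}

\begin{proof}
If $p\leq3$, then $\delta(v)$ is an integer in $(0,4Q]$. It is divisible by $\ell^{2k}$, by \eqref{eq:square}, and the claim follows.

If $p=5$, then $F=\Q(\sqrt5)$ contains a square root $r$ of $Q$, and
\[
\delta(v)=\big(2r-\Kl(v)\big)\big(2r+\Kl(v)\big).
\]
The two factors have sum $4r$, and $r$ is a unit of $R_\ell$. So one of the factors divides $4$ in $R_\ell$. If $\xi$ denotes the other, then $\ell^{2k}$ divides $4\xi$ in $R_\ell$, by \eqref{eq:square}. Hence $\ell^{2k}$ divides the non-zero integer $4\,\mathrm N_{F/\Q}(\xi)$. Both conjugates of $\xi$ have absolute value at most $4\sqrt Q$, so $\ell^{2k}\leq64Q$.
\end{proof}

\begin{theorem}\label{thm:index}
If $p\leq5$, then $\sum_{v\in\Pqa}\log f(v)\ll Q/a$. For every $p$ and all large $a$, we have $\sum_{v\in\Pqa}\log f(v)\gg Q/a$.
\end{theorem}

\begin{proof}
By \eqref{eq:trivial} and \eqref{eq:places}, the non-maximal places contribute $O(\sqrt Q)$. A maximal place with $\ell^k\mid f(v)$ accounts for $a$ of the elements counted by $N_a(\ell^k)$. When $p\leq5$, Lemma \ref{lem:range} and Proposition \ref{prop:count}(i) therefore give
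\[
a\sum_{v\text{ maximal}}\log f(v)\leq\sum_{\substack{\ell^k\leq8\sqrt Q\\ \ell\neq p}}N_a(\ell^k)\log\ell\ll Q\sum_{\ell,\,k\geq1}\frac{\log\ell}{\ell^{2k}}+\sqrt Q\sum_{\ell^k\leq8\sqrt Q}\log\ell.
\]
The first series converges, and the last sum is $O(\sqrt Q)$ by Chebyshev's estimate. The right-hand side is thus $O(Q)$, which proves the upper bound.

For the lower bound, fix a prime $\ell\equiv1\bmod8p$. The number of maximal places with $\ell\mid f(v)$ is at least $(N_a(\ell)-2\sqrt Q)/a$. By Proposition \ref{prop:count}(ii), this is $\gg Q/a$ for large $a$.
\end{proof}

\subsection{The Frobenius indices in characteristic at least $7$}

Here we argue from the other side, and exhibit a large factor of $D_a$ that does not come from $\Sh(E_a)$.

\begin{proposition}\label{prop:saving}
Assume that $p\geq7$ and that $Q$ is a square. Then
\[
2\sum_{v\in\Pqa}\log f(v)\leq\Big(1-\frac1{p-1}\Big)\log H(E_a)+O(Q/a).
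\]
\end{proposition}

\begin{proof}
Let $\ell\neq p$. By \eqref{eq:square}, each $\delta(v)$ has valuation at least $2k_\ell(v)$ in $R_\ell$. If $\Phi_v$ modulo $\ell$ has a repeated eigenvalue and is not a scalar, then $k_\ell(v)=0$, while $\delta(v)$ has valuation at least $1$. There are at least $(M_a(\ell)-2\sqrt Q)/a$ such places. Hence
\[
\ord_\ell(D_a)-2\sum_{v\in\Pqa}k_\ell(v)\geq\max\Big(0,\ \frac{M_a(\ell)-2\sqrt Q}a\Big).
\]
We multiply by $\log\ell$ and sum over $\ell\neq p$. On the right we keep only the primes $\ell\leq Q^{1/4}$ with $\ell\equiv\pm1\bmod p$. Proposition \ref{prop:count}(iii) and Chebyshev's estimate give
\[
\log D_a-2\sum_{v\in\Pqa}\log f(v)\geq\frac{2Q}a\sum_{\substack{\ell\leq Q^{1/4}\\ \ell\equiv\pm1\bmod p}}\frac{\log\ell}\ell+O(Q/a).
\]
By Mertens' theorem in arithmetic progressions, the inner sum equals $\frac2{p-1}\cdot\frac14\log Q+O(1)$. The right-hand side is therefore $\frac{Q\log q}{p-1}+O(Q/a)$. Proposition \ref{prop:Da} completes the proof.
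\end{proof}

\section{Small Tate--Shafarevich groups and large regulators}

We first collect two formulae that hold in every characteristic. Theorem \ref{thm:structure} and Proposition \ref{prop:ppart} give
\begin{equation}\label{eq:sha}
0\leq\log|\Sh(E_a)|-2\sum_{v\in\Pqa}\log f(v)\ll1+\ord_p(a)\,\frac Qa.
\end{equation}
By \eqref{eq:places} we have $\sum_v\log d_v=\frac{Q\log a}a+O(\sqrt Q)$. We insert this into \eqref{eq:product} and use Propositions \ref{prop:invariants} and \ref{prop:Da}. The result is
\begin{equation}\label{eq:BS}
\log\big(|\Sh(E_a)|\,\Reg(E_a)\big)=\log H(E_a)+\frac{Q\log a}a+O(Q/a).
\end{equation}
Recall that $\log H(E_a)=Q\log q$, so that $\log\log H(E_a)=a\log q+O(1)$.

\begin{theorem}\label{thm:main}
Assume that $p\in\{2,3,5\}$. For all large $a$,
\[
\frac1a\ll\frac{\log|\Sh(E_a)|}{\log H(E_a)}\ll\frac{1+\ord_p(a)}a\qquad\text{and}\qquad\frac{\log\Reg(E_a)}{\log H(E_a)}=1+O\Big(\frac{\log a}a\Big).
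\]
\end{theorem}

\begin{proof}
The bounds on $\Sh(E_a)$ follow from \eqref{eq:sha} and Theorem \ref{thm:index}. Since $\ord_p(a)\ll\log a$, subtracting them from \eqref{eq:BS} gives the estimate for the regulator.
\end{proof}

\begin{theorem}\label{thm:saving}
Assume that $p\geq7$. For all $a\geq2$ such that $q^a$ is a square,
\[
\frac{\log|\Sh(E_a)|}{\log H(E_a)}\leq1-\frac1{p-1}+O\Big(\frac{\log a}a\Big)\qquad\text{and}\qquad\frac{\log\Reg(E_a)}{\log H(E_a)}\geq\frac1{p-1}+O\Big(\frac{\log a}a\Big).
\]
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:sha} and Proposition \ref{prop:saving}. The second then follows from \eqref{eq:BS}.
\end{proof}

The order of $\Sh$, the regulator and the height are multiplicative in products. Applying Theorem \ref{thm:main} to the powers $E_a^d$, we obtain the same conclusion in every dimension.

\begin{corollary}
Assume that $p\in\{2,3,5\}$, and let $d\geq1$. There is a sequence of non-isotrivial abelian varieties $A/K$ of dimension $d$, with finite Tate--Shafarevich groups and with $H(A)\to\infty$, along which
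\[
\frac{\log|\Sh(A)|}{\log H(A)}\longrightarrow0\qquad\text{and}\qquad\frac{\log\Reg(A)}{\log H(A)}\longrightarrow1.
\]
\end{corollary}

\begin{remark}\label{rmk:largep}
The hypothesis $p\leq5$ enters only through Lemma \ref{lem:range}. For $p\geq7$ and $Q$ a square, the same argument gives $\ell^k\ll Q^{(p-1)/8}$. This exceeds the range in which the error terms of Proposition \ref{prop:count}(i) can be summed. In any characteristic, the proof of Theorem \ref{thm:index} shows that the prime powers $\ell^k\leq\sqrt Q$ contribute $O(Q/a)$ to $\sum_v\log f(v)$. To obtain $|\Sh(E_a)|=H(E_a)^{o(1)}$ for $p\geq7$, it would therefore be enough to show that the larger prime powers contribute $o(Q)$. This is a squarefree sieve problem for the numbers $4Q-\Kl(v)^2$, and we have not solved it.
\end{remark}

\begin{thebibliography}{AGTT21}
\small

\bibitem[AGTT21]{AGTT} S. Arpin, R. Griffon, L. Taylor and N. Triantafillou, \emph{On the arithmetic of a family of superelliptic curves}, arXiv:2105.02812.

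\bibitem[Azo24]{Azon} M. Azon, \emph{Abelian surfaces over $\Fq(t)$ with large Tate--Shafarevich groups}, arXiv:2407.11679.

\bibitem[CD04]{CD04} A. C. Cojocaru and W. Duke, \emph{Reductions of an elliptic curve and their Tate--Shafarevich groups}, Math. Ann. 329 (2004), 513--534.

\bibitem[DL26]{DL26} Z. Dong and H. Li, \emph{Small central $L$-values of prime quadratic twists of elliptic curves under the Generalized Riemann Hypothesis}, arXiv:2611.38650.

\bibitem[GS95]{GS95} D. Goldfeld and L. Szpiro, \emph{Bounds for the order of the Tate--Shafarevich group}, Compositio Math. 97 (1995), 71--87.

\bibitem[Gri19]{Gri19} R. Griffon, \emph{Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family}, Eur. J. Math. 5 (2019), 476--517.

\bibitem[GU20]{GU20} R. Griffon and D. Ulmer, \emph{On the arithmetic of a family of twisted constant elliptic curves}, Pacific J. Math. 305 (2020), 597--640.

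\bibitem[GdW19]{GdW} R. Griffon and G. de Wit, \emph{Elliptic curves with large Tate--Shafarevich groups over $\Fq(t)$}, arXiv:1907.13038.

\bibitem[Hin07]{Hin07} M. Hindry, \emph{Why is it difficult to compute the Mordell--Weil group?}, in Diophantine geometry, CRM Series 4, Ed. Norm., Pisa, 2007, 197--219.

\bibitem[HP16]{HP16} M. Hindry and A. Pacheco, \emph{An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic}, Mosc. Math. J. 16 (2016), 45--93.

\bibitem[KT03]{KT03} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003), 537--592.

\bibitem[Kat88]{Kat88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem[Mil68]{Mil68} J. S. Milne, \emph{The Tate--\v{S}afarevi\v{c} group of a constant abelian variety}, Invent. Math. 6 (1968), 91--105.

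\bibitem[PU16]{PU16} R. Pries and D. Ulmer, \emph{Arithmetic of abelian varieties in Artin--Schreier extensions}, Trans. Amer. Math. Soc. 368 (2016), 8553--8595.

\bibitem[Raj97]{Raj97} C. S. Rajan, \emph{On the size of the Shafarevich--Tate group of elliptic curves over function fields}, Compositio Math. 105 (1997), 29--41.

\bibitem[Shi90]{Shi90} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

\bibitem[Tat66]{Tat66} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306, 1966.

\bibitem[Ulm11]{Ulm11} D. Ulmer, \emph{Elliptic curves over function fields}, in Arithmetic of $L$-functions, IAS/Park City Math. Ser. 18, Amer. Math. Soc., 2011, 211--280.

\bibitem[Ulm19]{Ulm19} D. Ulmer, \emph{On the Brauer--Siegel ratio for abelian varieties over function fields}, Algebra Number Theory 13 (2019), 1069--1120.

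\end{thebibliography}

\end{document}
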